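\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\HD}{\mathcal H_D(\partial\Omega)}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Golovaty--Shafrir theorems\\
on a singular perturbation problem of Ericksen type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovaty and Shafrir determined the limit, as $\ve\to0$, of the minimizers $u_\ve$ of
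\[
E_\ve(u)=\int_\Omega\Big(|\nabla u|^2+\big(\tfrac1{\ve^2}-1\big)|\nabla|u||^2\Big)
\]
among $\R^2$-valued maps on a simply connected planar domain, with $S^1$-valued
boundary values of degree $D\ge1$. Along a subsequence, $u_\ve$ tends to a canonical
harmonic map whose singularities are the zeros of a Blaschke product nearest to the
boundary data. We give a short proof of their two main theorems, including the
expansion of the energy and the $C^m$-convergence up to the boundary. The point is
that the maps $|u_\ve|^{1/\ve-1}u_\ve$ are bounded in $H^1(\Omega)$ and that their
weak limit solves a linear $\db$-equation. The singularities, their degrees and the
limiting energy are all read off from this equation.
\end{abstract}

\section{Introduction}

Fix a bounded, simply connected domain $\Omega\subset\R^2=\C$ with smooth boundary,
together with a smooth map $g:\p\Omega\to S^1$ of degree $D\ge1$. For $0<\ve<1$ we
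write $u_\ve$ for any minimizer of
\begin{equation}\label{eq:E}
E_\ve(u)=\int_\Omega\Big(|\nabla u|^2+\big(\tfrac1{\ve^2}-1\big)|\nabla|u||^2\Big)
\end{equation}
in the class $H^1_g(\Omega)$ of maps in $H^1(\Omega;\C)$ with trace $g$, and we put
$\rho_\ve=|u_\ve|$.

No map in $H^1_g(\Omega)$ is $S^1$-valued, so singularities must form when $\ve\to0$.
The same obstruction is met by the Ginzburg--Landau minimizers of Bethuel, Brezis and
H\'elein \cite{BBH} and by the $p$-harmonic maps, $p\nearrow2$, of Hardt and Lin
\cite{HL95}. In these problems the limit is a \emph{canonical harmonic map}
\begin{equation}\label{eq:can}
u_0=e^{i\phi}\prod_{j=1}^N\Big(\frac{z-a_j}{|z-a_j|}\Big)^{d_j},
\qquad \phi\text{ harmonic in }\Omega,\quad u_0=g\text{ on }\p\Omega,
\end{equation}
with all $d_j$ equal to one. Golovaty and Shafrir \cite{GS} found that the limit for
\eqref{eq:E} has the same form, but that higher degrees can occur. By a
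\emph{configuration} $(\ba,\bd)$ we mean distinct points $a_1,\dots,a_N\in\Omega$ and
integers $d_1,\dots,d_N\ge1$ with sum $D$. Their first theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{th:1}
There is a constant $C=C(\Omega,g)$ such that
\begin{equation}\label{eq:bounds}
\frac{2\pi D}{\ve}\le E_\ve(u_\ve)\le\frac{2\pi D}{\ve}+C .
\end{equation}
Every sequence $\ve_n\to0$ has a subsequence along which, for some configuration
$(\ba,\bd)$,
\[
u_{\ve_n}\to u_*\quad\text{in }
C^m_{\rm loc}(\overline\Omega\setminus\{a_1,\dots,a_N\})\text{ for all }m,
\]
where $u_*$ is the canonical harmonic map \eqref{eq:can} determined by $g$ and
$(\ba,\bd)$.
\end{theorem}

Their second theorem identifies the configuration, and requires some notation. Let
$\HD$ be the set of boundary values of holomorphic functions
$G\in C^1(\overline\Omega)$ that map $\p\Omega$ to $S^1$ with degree $D$. We do not
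distinguish between $G$ and its boundary values. Let $F$ be a Riemann map from $\Omega$
onto the unit disc $B_1$; it extends to a smooth diffeomorphism of the closures. The
elements of $\HD$ are the Blaschke products
\begin{equation}\label{eq:Bl}
G=e^{i\alpha}\prod_{j=1}^N\bigg(\frac{F-F(a_j)}{1-\overline{F(a_j)}\,F}\bigg)^{d_j},
\qquad \alpha\in\R,\quad(\ba,\bd)\text{ a configuration}.
\end{equation}
For $f_1,f_2\in C^1(\p\Omega;S^1)$ of equal degree, put
\begin{equation}\label{eq:dist}
d_{H^{1/2}}(f_1,f_2)=\inf\big\{\|\nabla w\|_{L^2(\Omega)}:\
w\in H^1(\Omega;S^1),\ w=f_1\bar f_2\text{ on }\p\Omega\big\}.
\end{equation}
It is classical that the unique minimizer in \eqref{eq:dist} is $e^{i\psi}$, where
$\psi$ is the harmonic extension of a continuous phase of $f_1\bar f_2$. Indeed, the
competitors are the maps $e^{i(\psi+\eta)}$ with $\eta\in H^1_0(\Omega;\R)$; see
\cite{bbh,BZ}. For $f_1=g$ and $f_2=G\in\HD$ we denote this harmonic function by
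$\psi_G$. Thus $\psi_G\in C^\infty(\overline\Omega)$, $e^{i\psi_G}G=g$ on $\p\Omega$, and
\begin{equation}\label{eq:Lambda}
\Lambda:=d^2_{H^{1/2}}(g,\HD)=\inf_{G\in\HD}\int_\Omega|\nabla\psi_G|^2 .
\end{equation}

The number $\Lambda$ can be expressed through the renormalized energy of
\cite[Theorem I.8]{BBH}. With $u_0$ as in \eqref{eq:can}, and in the normalization of
\cite{GS}, the latter is
\begin{equation}\label{eq:W}
W(\ba,\bd,g)=\lim_{\lambda\to0}\Big(\int_{\Omega\setminus\bigcup_jB_\lambda(a_j)}
|\nabla u_0|^2-2\pi\sum_{j=1}^Nd_j^2\,\ln\frac1\lambda\Big).
\end{equation}
Let $\widetilde W(\ba,\bd)$ be the infimum of $W(\ba,\bd,f)$ over all
$f\in C^1(\p\Omega;S^1)$ of degree $D$.

\begin{proposition}[{see \cite[Proposition 1.1]{GS}}]\label{prop:W}
If $G$ and $(\ba,\bd)$ are related by \eqref{eq:Bl}, then
$W(\ba,\bd,g)-\widetilde W(\ba,\bd)=\int_\Omega|\nabla\psi_G|^2$. Consequently,
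\begin{equation}\label{eq:min}
\Lambda=\inf\big\{W(\ba,\bd,g)-\widetilde W(\ba,\bd):\
(\ba,\bd)\text{ a configuration}\big\}.
\end{equation}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.2]{GS}}]\label{th:2}
The subsequence and the configuration in Theorem~\ref{th:1} have the following
properties.
\begin{enumerate}
\item[\rm(i)] Both $(\ln\rho_{\ve_n})/\ve_n$ and $(\rho_{\ve_n}-1)/\ve_n$ converge in
$C^m_{\rm loc}(\overline\Omega\setminus\{a_1,\dots,a_N\})$, for all $m$, to the
solution $\Phi_0$ of
\begin{equation}\label{eq:Phi}
\Delta\Phi_0=2\pi\sum_{j=1}^Nd_j\delta_{a_j}\ \text{ in }\Omega,
\qquad\Phi_0=0\ \text{ on }\p\Omega .
\end{equation}
\item[\rm(ii)] $E_\ve(u_\ve)-2\pi D/\ve\to d^2_{H^{1/2}}(g,\HD)$. This holds as
$\ve\to0$, without passing to a subsequence.
\item[\rm(iii)] The infimum in \eqref{eq:min} is attained at $(\ba,\bd)$.
\end{enumerate}
\end{theorem}

The purpose of this note is to prove both theorems in a simpler way. The only earlier
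proof we know is the one in \cite[Sections 3--5]{GS}. It covers the set where
$\rho_\ve$ is small by bad discs, controls the phase along selected rays, and derives a
global $W^{1,p}$-bound and then local energy bounds. The Hopf differential and a
Pohozaev identity are used to keep the singularities off the boundary and to identify
$\Phi_0$. The expansion of the energy comes last.

We obtain the expansion first, by weak lower semicontinuity, and need none of these
steps. We work with
\begin{equation}\label{eq:v}
v_\ve=|u_\ve|^{1/\ve-1}u_\ve ,
\end{equation}
and the proof has three parts.
\begin{enumerate}
\item Completing a square gives $E_\ve(u_\ve)=2\pi D/\ve+\int|\beta_\ve|^2$, where
$2\db v_\ve=\beta_\ve|v_\ve|^{-\ve}v_\ve$ and $\int|\beta_\ve|^2\le\Lambda$. Hence
$v_\ve$ is bounded in $H^1$ on the whole of $\Omega$.
\item A weak limit solves $2\db v_*=\beta_*v_*$, so it is an exponential times a
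Blaschke product $G$. This forces $\int|\beta_*|^2\ge\Lambda$, and the case of equality
gives $v_*=e^{i\psi_G}G$.
\item Near a point where $v_*\ne0$, a branch of the power $(v_\ve)^\ve$ is harmonic.
Smooth convergence is then a matter of linear estimates.
\end{enumerate}
Besides basic facts on Sobolev spaces and harmonic functions, we use only the
inequalities of Hardy and Trudinger. No result of \cite{GS} is assumed.

The energy \eqref{eq:E} is a reduced form of Ericksen's energy for nematic liquid
crystals \cite{Er}. It is also the Dirichlet energy of maps into a round cone, whose
minimizers were studied by Lin \cite{Lin} and by Hardt and Lin \cite{HL93}. We do not
need their regularity theory, but the cone explains our variables: $v$ is its conformal
coordinate, and $v^\ve$ unrolls it onto a plane sector. Both coordinates are standard;
see for instance Gell-Redman \cite[Section 2.1]{GR}.

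The other ingredients have precedents as well. Completing the square is Bogomol'nyi's
device \cite{Bo}. The test maps in Proposition~\ref{prop:ub} are those of Golovaty and
Shafrir, who also observed that $\ve^{-1}\ln\rho_\ve$ and the phase satisfy the
Cauchy--Riemann equations when $E_\ve(u_\ve)=2\pi D/\ve$
\cite[Sections 3.3 and 5.1]{GS}. The factorization in the second part is the similarity
principle of Bers and Vekua, established for $L^2$ coefficients by Baratchart, Borichev
and Chaabi \cite[Lemma 3.1]{BBC}. The recognition of the holomorphic factor as a
Blaschke product combines a known property of harmonic extensions of $S^1$-valued maps
(see \cite{BN}) with a classical argument of Fatou. We include proofs of all that we
need from these sources. Our contribution is to pass to the limit in $v_\ve$, and to
show that this suffices for both theorems.

Section~\ref{sec:prelim} contains the energy identity and the upper bound. We prove
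Theorem~\ref{th:1} in Section~\ref{sec:1} and Theorem~\ref{th:2} in
Section~\ref{sec:2}. Proposition~\ref{prop:W}, which does not involve $E_\ve$, is proved
in Section~\ref{sec:W}.

\section{Preliminary estimates}\label{sec:prelim}

We write $z=x_1+ix_2$, $\db=\frac12(\p_1+i\p_2)$, $\nabla^\perp=(-\p_2,\p_1)$, and
$Jw=\im(\overline{\p_1w}\,\p_2w)$ for the Jacobian of $w$. The integral of the Jacobian
of an $H^1$ map depends only on its trace. So, by Stokes' formula,
\begin{equation}\label{eq:deg}
\int_\Omega Jw=\pi\deg f\qquad\text{if $w\in H^1(\Omega;\C)$ has a smooth trace
$f:\p\Omega\to S^1$.}
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:sq}
|\xi_1|^2+|\xi_2|^2=|\xi_1+i\xi_2|^2+2\im(\bar\xi_1\xi_2),\qquad\xi_1,\xi_2\in\C .
\end{equation}

\subsection{An identity for the energy}

Let $u\in H^1(\Omega;\C)$ and $\rho=|u|$. On $\{u\neq0\}$ we can write
\[
\p_ku=\frac u\rho\,(\p_k\rho+iA_k),\qquad k=1,2,
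\]
with $A_k$ real. Where $u=\rho e^{i\varphi}$ is smooth, $A_k=\rho\,\p_k\varphi$. Almost
everywhere on $\{u=0\}$ both $\nabla u$ and $\nabla\rho$ vanish, and there we put
$A_k=0$. Define
\begin{equation}\label{eq:xi}
\xi_k=\ve^{-1}\p_k\rho+iA_k,\qquad\beta(u)=\xi_1+i\xi_2 .
\end{equation}

\begin{lemma}\label{lem:id}
For every $u\in H^1_g(\Omega)$,
\begin{equation}\label{eq:id}
E_\ve(u)=\frac{2\pi D}\ve+\int_\Omega|\beta(u)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The integrand of $E_\ve(u)$ is $\ve^{-2}|\nabla\rho|^2+|A|^2=|\xi_1|^2+|\xi_2|^2$, and
\[
\im(\bar\xi_1\xi_2)=\ve^{-1}(A_2\,\p_1\rho-A_1\,\p_2\rho)=\ve^{-1}Ju .
\]
Integrate \eqref{eq:sq} and use \eqref{eq:deg}.
\end{proof}

\subsection{The upper bound}

From now on $\beta_\ve=\beta(u_\ve)$.

\begin{proposition}\label{prop:ub}
We have $\int_\Omega|\beta_\ve|^2\le\Lambda$, and $\rho_\ve\le1$ a.e.\ in $\Omega$.
\end{proposition}

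\begin{proof}
Take $G$ as in \eqref{eq:Bl} and set $u=e^{i\psi_G}|G|^{\ve-1}G$, so that
$\rho=|G|^\ve\le1$. This map is continuous, it is smooth away from the points $a_j$, and
$|\nabla u|\le C|z-a_j|^{\ve d_j-1}$ near $a_j$. Hence $u\in H^1_g(\Omega)$. Away from
the $a_j$ we have $\xi_k=\rho\,\p_k(\log G+i\psi_G)$ for any local branch of the
logarithm. Since $\log G$ is holomorphic, $\beta(u)=2i\rho\,\db\psi_G$, and so
$|\beta(u)|\le|\nabla\psi_G|$. Minimality and \eqref{eq:id} give
$\int|\beta_\ve|^2\le\int|\nabla\psi_G|^2$, and we take the infimum over $G$.

Replacing $u_\ve$ by $u_\ve/\max(1,\rho_\ve)$ lowers the energy by at least
$\ve^{-2}\int|\nabla(\rho_\ve-1)^+|^2$. So the function
$(\rho_\ve-1)^+\in H^1_0(\Omega)$ vanishes.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:1}

The theorem will follow from Propositions~\ref{prop:weak} and~\ref{prop:smooth} below.
Their statements are invariant under composition with the Riemann map $F$, because
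$E_\ve$ and the Dirichlet integral are conformally invariant and $F$ is a diffeomorphism
of the closures. We therefore take $\Omega=B_1$ in
Subsections~\ref{ss:fact}--\ref{ss:smooth}.

\subsection{A factorization lemma}\label{ss:fact}

We recall two properties of any real function $\sigma\in H^1_0(B_1)$. By Hardy's
inequality, $\sigma/(1-|z|)\in L^2(B_1)$. By Trudinger's inequality
\cite[Theorem 7.15]{GT}, $e^{|\sigma|}\in L^2(B_1)$.

\begin{lemma}\label{lem:fact}
Suppose that $v\in H^1_g(B_1)$, $|v|\le1$, and $2\db v=\beta v$ with
$\beta\in L^2(B_1;\C)$. Then there are real functions $\sigma\in H^1_0(B_1)$ and
$\psi\in H^1(B_1)$, and a Blaschke product $G\in\mathcal H_D(\p B_1)$, such that
\[
v=e^{\sigma+i\psi}G,\qquad e^{i\psi}=g\overline G\ \text{ on }\p B_1,\qquad
\int_{B_1}|\beta|^2=\int_{B_1}|\nabla\sigma|^2+\int_{B_1}|\nabla\psi|^2 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: The holomorphic factor.}
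Let $\nabla\sigma$ be the orthogonal projection of the field $(\re\beta,\im\beta)$ onto
the gradients of functions in $H^1_0(B_1)$. The remainder is divergence free, so it
equals $\nabla^\perp\psi$ for some $\psi\in H^1(B_1)$. Orthogonality gives the integral
identity, and in complex notation the decomposition reads $\beta=2\db(\sigma+i\psi)$.

Put $V=e^{-i\psi}v$ and $G=e^{-\sigma}V$. Then $V\in H^1$, $|V|\le1$ and
$\db V=V\db\sigma$. The maps $e^{-\max(\sigma,-k)}V$, $k\ge1$, belong to $H^1$ and have
the same trace as $V$. Their gradients are dominated by
$e^{-\sigma}(|\nabla V|+|\nabla\sigma|)$, which is integrable by Trudinger's inequality.
Letting $k\to\infty$ we find that $G\in W^{1,1}(B_1)$, that $G$ has the same trace
$e^{-i\psi}g$ as $V$, and that $\db G=e^{-\sigma}(\db V-V\db\sigma)=0$. So $G$ is
holomorphic.

A harmonic function $h\in W^{1,1}(B_1)$ is the Poisson integral of its trace, since
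$h(r\,\cdot)$ tends to the trace in $L^1(\p B_1)$ as $r\to1$. It follows that $|G|\le1$
and that $G$ is the $H^1$ harmonic extension of the trace of $V$. In particular
$1-|G|\in H^1_0(B_1)$.

\medskip\noindent
\underline{Step 2: $G$ is a Blaschke product of degree $D$.}
Given $z_0\in B_1$, let $\delta=1-|z_0|$ and $t=1-|G(z_0)|\in[0,1]$. On the disc
$B_{t\delta/4}(z_0)$ we have $\delta/2<1-|z|<2\delta$. Cauchy's estimate gives
$|G'|\le2/\delta$ there, and hence $1-|G|\ge t/2$. Integration over this disc yields
\[
\frac{\pi t^4}{256}\le\int_{B_1\cap\{1-|z|<2\delta\}}\Big(\frac{1-|G|}{1-|z|}\Big)^2 .
\]
By Hardy's inequality the right-hand side tends to $0$ with $\delta$. Thus
$|G(z)|\to1$ uniformly as $|z|\to1$, and $G$ has finitely many zeros. Divide $G$ by the
Blaschke product with the same zeros. The maximum principle, applied to the quotient and
to its reciprocal, shows that the quotient is a constant of modulus one. So $G$ is a
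finite Blaschke product.

Finally, the map $e^{i\psi}\in H^1$ has zero Jacobian and the smooth trace
$g\overline G$. By \eqref{eq:deg}, $\deg G=\deg g=D$.
\end{proof}

\subsection{The weak limit of $v_\ve$}

\begin{proposition}\label{prop:weak}
Every sequence $\ve_n\to0$ has a subsequence along which
\[
v_{\ve_n}\rightharpoonup v_*=e^{i\psi_G}G\ \text{ weakly in }H^1(\Omega),
\qquad E_{\ve_n}(u_{\ve_n})-\frac{2\pi D}{\ve_n}\to\Lambda,
\]
for some $G\in\HD$ with $\int_\Omega|\nabla\psi_G|^2=\Lambda$.
\end{proposition}

\begin{proof}
The map $\zeta\mapsto|\zeta|^{1/\ve-1}\zeta$ is of class $C^1$ and $|u_\ve|\le1$. Hence
$v_\ve\in H^1_g(\Omega)$ and $|v_\ve|\le1$. Let $q_\ve=v_\ve/\rho_\ve=|v_\ve|^{-\ve}v_\ve$,
with $q_\ve=0$ where $u_\ve=0$. The chain rule gives $\p_kv_\ve=q_\ve\xi_k$, where $\xi_k$
is defined by \eqref{eq:xi} for $u=u_\ve$. Therefore
\begin{equation}\label{eq:dbar}
2\db v_\ve=\beta_\ve q_\ve,\qquad|q_\ve|\le1,\qquad|q_\ve-v_\ve|\le\ve .
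\end{equation}
The last bound holds because $t\le t^{1-\ve}\le(1-\ve)t+\ve$ for $0\le t\le1$. By
\eqref{eq:sq}, \eqref{eq:deg} and Proposition~\ref{prop:ub},
\[
\int_\Omega|\nabla v_\ve|^2=\int_\Omega|2\db v_\ve|^2+2\pi D\le\Lambda+2\pi D .
\]

Pass to a subsequence such that $\beta_{\ve_n}\rightharpoonup\beta_*$ weakly in $L^2$,
and $v_{\ve_n}\to v_*$ weakly in $H^1$ and strongly in $L^2$. Then
$v_*\in H^1_g(\Omega)$ and $|v_*|\le1$. By \eqref{eq:dbar}, $q_{\ve_n}\to v_*$ strongly
in $L^2$, and hence $2\db v_*=\beta_*v_*$. Write $v_*=e^{\sigma+i\psi}G$ as in
Lemma~\ref{lem:fact}. Since $e^{i\psi}$ is a competitor in \eqref{eq:dist} for the pair
$(g,G)$,
\begin{align*}
\Lambda\le\int_\Omega|\nabla\psi_G|^2
&\le\int_\Omega|\nabla\psi|^2
\le\int_\Omega|\nabla\psi|^2+\int_\Omega|\nabla\sigma|^2=\int_\Omega|\beta_*|^2\\
&\le\liminf_{n\to\infty}\int_\Omega|\beta_{\ve_n}|^2
\le\limsup_{n\to\infty}\int_\Omega|\beta_{\ve_n}|^2\le\Lambda .
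\end{align*}
So equality holds throughout. This gives $\int|\nabla\psi_G|^2=\Lambda$ and $\sigma=0$,
and also $e^{i\psi}=e^{i\psi_G}$ by the uniqueness of the minimizer in \eqref{eq:dist}.
The limit of the energy follows from \eqref{eq:id}.
\end{proof}

\begin{remark}
If $g$ is the boundary value of some $G\in\HD$, then $\Lambda=0$, and \eqref{eq:dbar}
shows that $v_\ve$ is holomorphic. Hence $v_\ve=G$, and $|G|^{\ve-1}G$ is the only
minimizer for each $\ve\in(0,1)$, as was proved in \cite[Section 3.3]{GS}.
\end{remark}

\subsection{Minimizers with boundary values in a half-plane}

We use the principal branch of the logarithm and of powers. The next lemma replaces the
regularity theory for $u_\ve$.

\begin{lemma}\label{lem:harm}
Let $\omega\subset B_1$ be open and convex. Suppose that the trace of $u_\ve$ on
$\p\omega$ takes its values in a compact subset $K$ of $\{\re\zeta>0\}$. Then
$\re u_\ve>0$ in $\omega$, and $(v_\ve)^\ve$ is a harmonic function in $H^1(\omega;\C)$.
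\end{lemma}

\begin{proof}
The map $S(te^{i\theta})=te^{i\ve\theta}$, $t\ge0$, $|\theta|\le\pi/2$, is a bi-Lipschitz
homeomorphism of the half-plane $\Pi=\{\re\zeta\ge0\}$ onto a closed convex sector
$\Sigma$. Both $S$ and $S^{-1}$ are smooth away from the origin. Since $S$ preserves the
modulus and multiplies the phase by $\ve$, the chain rule gives
\begin{equation}\label{eq:iso}
\int_\omega|\nabla S(w)|^2=\ve^2E_\ve(w;\omega)\qquad\text{for }w\in H^1(\omega;\Pi).
\end{equation}
Here $E_\ve(\,\cdot\,;\omega)$ is the energy on $\omega$, and both integrands vanish
a.e.\ on $\{w=0\}$.

Let $\hat u=|\re u_\ve|+i\im u_\ve\in H^1(\omega;\Pi)$. It has the same modulus, the same
Dirichlet integral and the same trace on $\p\omega$ as $u_\ve$. So it too minimizes
$E_\ve(\,\cdot\,;\omega)$ among maps with this trace. Let $Z\in H^1(\omega;\C)$ be the
harmonic function with the same trace as $S(\hat u)$. By the maximum principle $Z$ takes
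its values in the convex hull of $S(K)$, a compact subset of the interior of $\Sigma$.
Thus $S^{-1}(Z)$ is a competitor for $\hat u$, and \eqref{eq:iso} gives
$\int_\omega|\nabla S(\hat u)|^2\le\int_\omega|\nabla Z|^2$. By Dirichlet's principle,
$S(\hat u)=Z$.

In particular $|\re u_\ve|=\re S^{-1}(Z)\ge c$ a.e.\ in $\omega$, for some $c>0$. The
sign of $\re u_\ve$ is then the truncation of $c^{-1}\re u_\ve$ at the levels $\pm1$. It
is an $H^1$ function with zero gradient and trace $1$, so it equals $1$. Hence
$u_\ve=\hat u$ and $(v_\ve)^\ve=S(u_\ve)=Z$.
\end{proof}

\subsection{Convergence away from the singularities}\label{ss:smooth}

\begin{proposition}\label{prop:smooth}
Let the subsequence and $G$ be as in Proposition~\ref{prop:weak}, and let
$a_1,\dots,a_N$ be the zeros of $G$. Then, in
$C^m_{\rm loc}(\overline\Omega\setminus\{a_1,\dots,a_N\})$ for all $m$,
\[
u_{\ve_n}\to e^{i\psi_G}\frac G{|G|},\qquad
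\frac{\ln\rho_{\ve_n}}{\ve_n}\to\ln|G|,\qquad
\frac{\rho_{\ve_n}-1}{\ve_n}\to\ln|G| .
\]
\end{proposition}

\begin{proof}
We write $\ve$ for $\ve_n$. Fix $z_0\in\overline B_1$ with $G(z_0)\ne0$, and put
$U_s=B_s(z_0)\cap B_1$. It suffices to prove convergence in $C^m(\overline U_{r/2})$ for
some $r>0$. After multiplying $g$, $G$ and all the $u_\ve$ by one constant of modulus
one, we may assume that $v_*(z_0)>0$. Since $v_*$ is smooth on $\overline B_1$, we can
choose $r$ so that $\re v_*>0$ on $\overline U_{2r}$. The function $h_*=\log v_*$ is
harmonic in $U_{2r}$, being the sum of $i\psi_G$ and a branch of $\log G$.

\medskip\noindent
\underline{Step 1: Choice of a circle.}
Extend $f_\ve=v_\ve-v_*\in H^1_0(B_1)$ by zero to the plane. For almost every $s$, the
maximum of $|f_\ve|^2$ on $\p B_s(z_0)$ is at most its mean plus its total variation on
that circle. Hence
\[
\int_r^{2r}\max_{\p B_s(z_0)}|f_\ve|^2\,ds
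\le\frac1{2\pi r}\|f_\ve\|_{L^2}^2+2\|f_\ve\|_{L^2}\|\nabla f_\ve\|_{L^2}\to0 .
\]
So there are radii $s_\ve\in(r,2r)$ such that $\omega_\ve=U_{s_\ve}$ satisfies
\begin{equation}\label{eq:circle}
\|v_\ve-v_*\|_{L^\infty(\p\omega_\ve)}\to0 .
\end{equation}
For small $\ve$ the values of $v_\ve$ on $\p\omega_\ve$ therefore lie in a fixed compact
set $K_0\subset\{\re\zeta>0\}$. Those of $u_\ve=|v_\ve|^{\ve-1}v_\ve$ also lie in a
compact subset of this half-plane. By Lemma~\ref{lem:harm}, $\re v_\ve>0$ in
$\omega_\ve$ and the function
\[
h_\ve=\frac{(v_\ve)^\ve-1}{\ve}\in H^1(\omega_\ve;\C)
\]
is harmonic.

\medskip\noindent
\underline{Step 2: Convergence of $h_\ve$.}
As $\ve\to0$, $(\zeta^\ve-1)/\ve\to\log\zeta$ uniformly on $K_0$, together with all
derivatives. By \eqref{eq:circle} and the maximum principle,
$\|h_\ve-h_*\|_{L^\infty(\omega_\ve)}\to0$. On the arc $\Gamma=B_r(z_0)\cap\p B_1$, which
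may be empty, we have
\[
h_\ve-h_*=\frac{g^\ve-1}\ve-\log g\to0\qquad\text{in $C^m(\Gamma)$ for all $m$.}
\]
The local estimates for harmonic functions, in the interior and up to a smooth portion of
the boundary \cite[Chapters 6 and 8]{GT}, now give, for every $m\ge2$,
\[
\|h_\ve-h_*\|_{C^m(\overline U_{r/2})}
\le C\big(\|h_\ve-h_*\|_{L^\infty(U_r)}+\|h_\ve-h_*\|_{C^{m+1}(\Gamma)}\big)\to0 ,
\]
with $C$ independent of $\ve$.

\medskip\noindent
\underline{Step 3: Return to $u_\ve$.}
Both $\ve^{-1}\log(1+\ve\zeta)$ and $\ve^{-1}(e^{\ve\zeta}-1)$ tend to $\zeta$ uniformly
on bounded sets, together with all derivatives. Hence
\[
L_\ve:=\log v_\ve=\ve^{-1}\log(1+\ve h_\ve)\to\log v_*
\qquad\text{in }C^m(\overline U_{r/2}).
\]
Since $|v_*|=|G|$, the three assertions follow from
\[
u_\ve=e^{\ve\re L_\ve+i\im L_\ve},\qquad
\frac{\ln\rho_\ve}\ve=\re L_\ve,\qquad
\frac{\rho_\ve-1}\ve=\frac{e^{\ve\re L_\ve}-1}\ve .
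\]
This completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:1}}

We return to a general domain $\Omega$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Lemma~\ref{lem:id} and Proposition~\ref{prop:ub} give \eqref{eq:bounds} with
$C=\Lambda$; their proofs do not even use $\ve<1$. Let $G$ be given by
Proposition~\ref{prop:weak}. Its zeros and their multiplicities form a configuration
$(\ba,\bd)$, and Proposition~\ref{prop:smooth} gives the convergence to
$u_*=e^{i\psi_G}G/|G|$. As $\Omega$ is simply connected,
$G=e^H\prod_j(z-a_j)^{d_j}$ with $H$ holomorphic in $\Omega$ and smooth on
$\overline\Omega$. Thus
\begin{equation}\label{eq:canG}
\frac G{|G|}=e^{i\im H}\prod_{j=1}^N\Big(\frac{z-a_j}{|z-a_j|}\Big)^{d_j}.
\end{equation}
So $u_*$ is the map \eqref{eq:can}, with $\phi=\psi_G+\im H$.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sec:2}

\begin{proof}[Proof of Theorem~\ref{th:2}]
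We keep the same $G$. The function $\ln|G|=\re H+\sum_jd_j\ln|z-a_j|$ vanishes on
$\p\Omega$, so it is the solution $\Phi_0$ of \eqref{eq:Phi}. Thus (i) is contained in
Proposition~\ref{prop:smooth}. By Proposition~\ref{prop:weak}, every sequence
$\ve_n\to0$ has a subsequence along which $E_\ve(u_\ve)-2\pi D/\ve$ tends to $\Lambda$.
This proves (ii). Finally, Propositions~\ref{prop:W} and~\ref{prop:weak} give
\[
W(\ba,\bd,g)-\widetilde W(\ba,\bd)=\int_\Omega|\nabla\psi_G|^2=\Lambda ,
\]
which is (iii).
\end{proof}

\section{Proof of Proposition~\ref{prop:W}}\label{sec:W}

The following computation is essentially the one in \cite[Section 6]{GS}.

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $G$ and $(\ba,\bd)$ be related by \eqref{eq:Bl}, and put $\Phi=\ln|G|$. Given
$f\in C^1(\p\Omega;S^1)$ of degree $D$, let $\psi\in H^1(\Omega)$ be the harmonic
extension of a continuous phase of $f\overline G$. By \eqref{eq:canG}, the canonical
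harmonic map with boundary values $f$ is $e^{i\psi}G/|G|$. By the Cauchy--Riemann
equations, the gradient of its phase is $\nabla\psi+\nabla^\perp\Phi$. For $f=G$ we may
take $\psi=0$. Subtracting the two instances of \eqref{eq:W}, we get
\[
W(\ba,\bd,f)-W(\ba,\bd,G)
=\int_\Omega|\nabla\psi|^2+2\int_\Omega\nabla\psi\cdot\nabla^\perp\Phi .
\]
The last integrand is integrable, because $\psi$ is smooth near each $a_j$. Its integral
is zero: this is true when $\Phi$ is replaced by $\max(\Phi,-k)\in H^1_0(\Omega)$, and we
let $k\to\infty$ by dominated convergence. It follows that
$\widetilde W(\ba,\bd)=W(\ba,\bd,G)$. The choice $f=g$ now gives the first assertion, and
\eqref{eq:min} follows from \eqref{eq:Lambda}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} L.~Baratchart, A.~Borichev and S.~Chaabi,
\emph{Pseudo-holomorphic functions at the critical exponent},
J. Eur. Math. Soc. \textbf{18} (2016); arXiv:1309.3079.

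\bibitem{bbh} F.~Bethuel, H.~Brezis and F.~H\'elein,
\emph{Asymptotics for the minimization of a Ginzburg--Landau functional},
Calc. Var. Partial Differential Equations \textbf{1} (1993), 123--148.

\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein,
\emph{Ginzburg--Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{BZ} F.~Bethuel and X.~Zheng,
\emph{Density of smooth functions between two manifolds in Sobolev spaces},
J. Funct. Anal. \textbf{80} (1988), 60--75.

\bibitem{Bo} E.~B.~Bogomol'nyi,
\emph{The stability of classical solutions},
Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{BN} H.~Brezis and L.~Nirenberg,
\emph{Degree theory and BMO, Part II: Compact manifolds with boundaries},
Selecta Math. (N.S.) \textbf{2} (1996), 309--368.

\bibitem{Er} J.~L.~Ericksen,
\emph{Liquid crystals with variable degree of orientation},
Arch. Ration. Mech. Anal. \textbf{113} (1991), 97--120.

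\bibitem{GR} J.~Gell-Redman,
\emph{Harmonic maps into conic surfaces with cone angles less than $2\pi$},
arXiv:1010.4156.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{GS} D.~Golovaty and I.~Shafrir,
\emph{A variational singular perturbation problem motivated by Ericksen's model for
nematic liquid crystals}, Arch. Ration. Mech. Anal. \textbf{241} (2021);
arXiv:1910.04626. Numbering refers to the arXiv version.

\bibitem{HL93} R.~Hardt and F.-H.~Lin,
\emph{Harmonic maps into round cones and singularities of nematic liquid crystals},
Math. Z. \textbf{213} (1993), 575--593.

\bibitem{HL95} R.~Hardt and F.-H.~Lin,
\emph{Singularities for $p$-energy minimizing unit vectorfields on planar domains},
Calc. Var. Partial Differential Equations \textbf{3} (1995), 311--341.

\bibitem{Lin} F.-H.~Lin,
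\emph{On nematic liquid crystals with variable degree of orientation},
Comm. Pure Appl. Math. \textbf{44} (1991), 453--468.

\end{thebibliography}

\end{document}
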